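# Kleene Algebra with Equations: Regular Closure without Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene algebra with hypotheses adds domain-specific laws to Kleene algebra (KA), and comes with a canonical model of closed languages. The standard route to completeness for this model has two parts: closure preserves regular languages, and every expression is provably equal to its closure. We settle the question whether the first part implies the second. It does not, even for four equations between words of length two. Our main tool is a polynomial bound on the rewriting sequences that a KA proof can stand for. We then construct a finitely presented rational monoid over which validity in the canonical model is PSPACE-complete, while provability in KA is undecidable. Finally, we show that no sound and recursively enumerable proof system is complete for all finitely presented rational monoids.

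## 1 Introduction

*Kleene algebra* (KA) [4, 10] is the algebra of regular expressions. Its axioms prove exactly the identities that hold between regular languages, and these identities are decidable. Applications usually need further facts about primitive actions, for instance that two actions commute, or that one undoes another. *Kleene algebra with hypotheses* [3, 11, 12, 5] accommodates such facts as extra axioms.

Every set of hypotheses $H$ determines a closure operator on languages. The closed languages describe exactly what follows from $H$ in star-continuous Kleene algebras [5], and $H$ is called *complete* when the axioms of KA suffice to derive all these consequences.

The standard way to establish completeness is to reduce to the case without hypotheses [12, 5, 8, 17]. One first shows that the closure of a regular language is regular. One then shows that each expression is *provably* equal to an expression for its closure. Kozen and Mamouras [12] impose regularity and provability as two separate requirements, and both are built into the later notions of reduction [8, 17, 2, 15].

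This raises a basic question about the method:

> *If closure under a finite set of hypotheses effectively preserves regular languages, is that set of hypotheses complete?*

There are reasons to expect a positive answer. In the known examples, the construction that computes the closure can be replayed inside KA. Moreover, the known incompleteness results rest on validity being too hard for any proof system [11, 5, 14], whereas effective preservation of regularity makes validity decidable. To our knowledge, the question has remained open.

We answer it negatively. All our hypotheses are equations between words of equal length. They present *rational monoids* in the sense of Sakarovitch [18], where normal forms are computed by a finite transducer. Our contributions are organised as follows.

- We show that if KA proves $e \leq f$ from such equations, then every word of $e$ can be rewritten to a word of $f$ in polynomially many steps (Section 3).
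- We give four equations whose closure effectively preserves regular languages, but which are incomplete (Section 4).
- We develop a way to embed arbitrary computations in a presentation while keeping its closure regular (Section 5).
- We apply this twice (Section 6). First, we obtain one presentation whose star-continuous theory is decidable and whose KA theory is undecidable. Second, we show that strengthening KA cannot help: every sound and recursively enumerable proof system is incomplete for some finitely presented rational monoid.

The underlying phenomenon can be seen in a binary counter that is operated at its least significant digit. Any two states of a counter with $n$ digits are connected by increments and decrements, so reachability is trivial to describe. The natural proof of this fact is an induction on $n$ that uses its induction hypothesis twice, and the resulting path has exponential length. The induction rules of KA can run through a word once for each application, and finitely many applications only produce paths of polynomial length. Thus the regularity of a closure says where rewriting can lead, while a proof also limits how long the rewriting takes.

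Some routine proofs are given in Appendix A.

## 2 Preliminaries

We recall KA, hypotheses and their closure. Throughout, $\Sigma$ is a finite alphabet.

**KA: syntax and semantics.** Terms are generated by the grammar

$$e, f ::= 0 \mid 1 \mid a \in \Sigma \mid e + f \mid e \cdot f \mid e^*$$

and $[\![e]\!] \subseteq \Sigma^*$ is the regular language denoted by $e$. The relation $\equiv$ is the smallest congruence on terms that satisfies the axioms of idempotent semirings, the laws $1 + e e^* \equiv e^* \equiv 1 + e^* e$, and the two *induction rules*

$$e + f g \leqq g \implies f^* e \leqq g \qquad\qquad e + f g \leqq f \implies e g^* \leqq f$$

Here $e \leqq f$ abbreviates $e + f \equiv f$.

**Theorem 2.1 (Kozen [10]).** *For all terms $e$ and $f$, we have $e \equiv f$ if and only if $[\![e]\!] = [\![f]\!]$.*

**Hypotheses and closure.** We only need hypotheses of a very simple shape.

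**Definition 2.2 (Presentation).** A *presentation* is a finite set $H$ of equations $u = v$, where $u, v \in \Sigma^*$ and $|u| = |v|$. We write $\equiv^H$ for the smallest congruence that contains $H$ and satisfies the axioms and rules above, and $\leqq^H$ for the associated order. We call $e \leq f$ *provable* if $e \leqq^H f$.

A *step* replaces a factor of a word that is one side of an equation in $H$ by the other side. We write $d_H(u,v)$ for the least number of steps leading from $u$ to $v$, and $u \sim_H v$ if this number exists. Steps preserve length, and $u \sim_H v$ implies $u \equiv^H v$. The *closure* of a language $L$ is

$$L{\downarrow^H} = \{ u \in \Sigma^* : u \sim_H v \text{ for some } v \in L \}$$

We call $e \leq f$ *valid* if $[\![e]\!] \subseteq [\![f]\!]{\downarrow^H}$. This terminology is justified by the following result.

**Theorem 2.3 ([11, 5]).** *An inequation is valid if and only if it holds in every star-continuous Kleene algebra, under every interpretation of the letters that satisfies $H$. In particular, provable inequations are valid.*

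**Definition 2.4.** A presentation $H$ is *complete* if every valid inequation is provable. It is *regular* if from each term $f$ one can compute a term $\hat f$ with $[\![\hat f]\!] = [\![f]\!]{\downarrow^H}$.

For a regular presentation, completeness amounts to $f \mapsto \hat f$ being a strong reduction to the empty set of hypotheses, in the terminology of [8]. We record this standard observation in the following form.

**Lemma 2.5.** *A regular presentation $H$ is complete if and only if $\hat f \equiv^H f$ for every term $f$.*

The question from the introduction is whether this last condition always holds.

**Synchronous relations.** A relation between words of equal length is *synchronous* if it is a regular language over the alphabet $\Sigma \times \Sigma$. Synchronous relations are closed under union, intersection, converse and composition [6]. We call a presentation $H$ *synchronous* if $\sim_H$ is.

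**Lemma 2.6.** *Let $H$ be a synchronous presentation. The following hold.*

1. *$H$ is regular, and validity is decidable in PSPACE.*
2. *The lexicographically least members of the classes of $\sim_H$ form a regular language, and the map sending each word to the least member of its class is synchronous.*

By the second item, $\Sigma^*/{\sim_H}$ is a rational monoid [18].

## 3 Derivation lengths

The closure of a language records which words can be rewritten into that language, and forgets the number of steps. In this section we show that provability is sensitive to this number. We fix a presentation $H$ and write $d$ for $d_H$. All polynomials have natural coefficients, and are therefore monotone.

**Definition 3.1.** Let $L, K \subseteq \Sigma^*$. We write $L \lesssim K$ if there is a polynomial $p$ such that for every $u \in L$ there is a $v \in K$ with $d(u,v) \leq p(|u|)$. In that case we call $p$ a *bound* for $L \lesssim K$.

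**Example 3.2.** Let $H = \{\mathtt{ab} = \mathtt{ba}\}$. Sorting shows that $\{\mathtt a, \mathtt b\}^* \lesssim \mathtt a^* \mathtt b^*$ with bound $n^2$. No linear bound exists, because sorting $\mathtt b^n \mathtt a^n$ takes $n^2$ steps.

The relation $\lesssim$ is compatible with the operators of KA.

**Lemma 3.3.** *The relation $\lesssim$ is a preorder that contains inclusion. Moreover:*

1. *$L \cup L' \lesssim K$ if and only if $L \lesssim K$ and $L' \lesssim K$.*
2. *If $L \lesssim K$ and $L' \lesssim K'$, then $LL' \lesssim KK'$.*
3. *If $L \lesssim K$, then $L^* \lesssim K^*$.*

The important point is that it also supports induction.

**Lemma 3.4.** *If $LK \lesssim K$, then $L^*K \lesssim K$. If $KL \lesssim K$, then $KL^* \lesssim K$.*

*Proof.* Let $p$ be a bound for $LK \lesssim K$, and let $w \in L^*K$ have length $n$. Write $w = u_1 \cdots u_k v_k$ with $v_k \in K$ and all $u_i \in L$ non-empty, so that $k \leq n$. For $i = k, \dots, 1$, choose $v_{i-1} \in K$ such that

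$$d(u_i v_i, v_{i-1}) \leq p(|u_i v_i|)$$

Put $w_i = u_1 \cdots u_i v_i$. Then $w_k = w$ and $w_0 \in K$. Since steps preserve length, every $w_i$ has length $n$, and hence $d(w_i, w_{i-1}) \leq p(n)$. It follows that $d(w, w_0) \leq n \cdot p(n)$. The second claim is symmetric. ∎

**Theorem 3.5 (Polynomial bound).** *If $e \leqq^H f$, then $[\![e]\!] \lesssim [\![f]\!]$.*

*Proof.* Write $e \approx f$ when $[\![e]\!] \lesssim [\![f]\!]$ and $[\![f]\!] \lesssim [\![e]\!]$. By Lemma 3.3, $\approx$ is a congruence, and $e + f \approx f$ holds precisely when $[\![e]\!] \lesssim [\![f]\!]$. It therefore suffices to show that $\approx$ contains $\equiv^H$.

The two sides of an equational axiom of KA denote the same language, and the two sides of an equation in $H$ are at most one step apart. Hence $\approx$ satisfies all of these.

For the first induction rule, suppose that $[\![e + fg]\!] \lesssim [\![g]\!]$. Then $[\![e]\!] \lesssim [\![g]\!]$ and $[\![f]\!][\![g]\!] \lesssim [\![g]\!]$. By Lemmas 3.3 and 3.4,

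$$[\![f]\!]^* [\![e]\!] \lesssim [\![f]\!]^* [\![g]\!] \lesssim [\![g]\!]$$

The second rule is symmetric. Since $\equiv^H$ is the smallest congruence with these properties, it is contained in $\approx$. ∎

This gives a necessary condition for completeness that does not mention proofs.

**Corollary 3.6.** *If $H$ is synchronous and complete, then there is a polynomial $p$ such that $d(u,v) \leq p(|u|)$ whenever $u \sim_H v$.*

*Proof.* By Lemma 2.6, there is a regular language $N$ that contains exactly one word from each class. The inclusion of $\Sigma^*$ in $N$ is valid, and hence provable. By Theorem 3.5, both $u$ and $v$ are polynomially close to their common representative in $N$. ∎

## 4 Kleene algebra over a counter

We now give an explicit presentation that is regular but incomplete. The alphabet consists of a marker $\#$ and three *digits* $\mathtt a$, $\mathtt b$ and $\mathtt c$, with values $0$, $1$ and $2$. The *value* $\mathrm{val}(w)$ of a word of digits is computed in base two, with the most significant digit first.

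**Definition 4.1.** The presentation $\mathsf{ctr}$ consists of the equations

$$\mathtt{ac} = \mathtt{ba} \qquad \mathtt{bc} = \mathtt{ca} \qquad \mathtt a\# = \mathtt b\# \qquad \mathtt b\# = \mathtt c\#$$

The first two equations propagate a carry, and preserve the value. The other two change the value of a block of digits by one, provided that the block is followed by a marker.

**Lemma 4.2.** *Let $u = u_0 \# \cdots \# u_k$ and $v = v_0 \# \cdots \# v_l$, where all $u_i$ and $v_i$ are words of digits. Then $u \sim_{\mathsf{ctr}} v$ if and only if $k = l$, $|u_i| = |v_i|$ for all $i$, and $\mathrm{val}(u_k) = \mathrm{val}(v_k)$.*

*Proof.* Every step preserves the positions of the markers and the value of the last block. This gives one direction. The other follows from two claims.

First, *words of digits with the same length and value are congruent.* Orient the first two equations as $\mathtt{ac} \to \mathtt{ba}$ and $\mathtt{bc} \to \mathtt{ca}$. These rules increase a word lexicographically, so every word rewrites to an irreducible one. The irreducible words are those in $\mathtt c^* \{\mathtt a, \mathtt b\}^*$.

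Consider two distinct irreducible words of the same length. At the first position where they differ, the smaller digit is $\mathtt a$ or $\mathtt b$. The $m$ digits that follow it are then all $\mathtt a$ or $\mathtt b$, and have value less than $2^m$. The two words therefore have different values, which proves the claim.

Second, *$w\# \sim_{\mathsf{ctr}} \mathtt a^{|w|}\#$ for every word of digits $w$.* We use induction on $\mathrm{val}(w)$; the case of value zero is trivial. Otherwise, the rules $\mathtt{ba} \to \mathtt{ac}$ and $\mathtt{ca} \to \mathtt{bc}$ move the last non-zero digit to the right, until it is next to the marker. One of the last two equations then lowers the value by one. ∎

**Theorem 4.3 (Incompleteness).** *The presentation $\mathsf{ctr}$ is synchronous, and hence regular. However, the inequation*

$$\mathtt b\, \mathtt a^* \# \leq \mathtt a^* \#$$

*is valid and not provable.*

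*Proof.* By Lemma 4.2, the first claim holds if equality of values is a synchronous relation. An automaton can maintain the difference $x$ between the values of the prefixes read so far. On reading digits with values $i$ and $j$, it replaces $x$ by $2x + i - j$. If $|x| \geq 2$, then also $|2x + i - j| \geq 2$, so the difference can never return to zero. The states $-1$, $0$ and $1$ therefore suffice.

The inequation is valid by Lemma 4.2. The only word in $[\![\mathtt a^*\#]\!]$ that is congruent to $\mathtt b \mathtt a^n \#$ is $\mathtt a^{n+1}\#$. The values of their blocks differ by $2^n$, and a step changes the value by at most one. Hence their distance is at least $2^n$, and the inequation is not provable by Theorem 3.5. ∎

By Lemma 2.5, there is thus a term whose $\mathsf{ctr}$-closure is regular, but which is not provably equal to any term denoting that closure.

## 5 Sweeping machines

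To see how far provability and validity can diverge, we would like to encode computations in a presentation. The obstacle is that equations apply to *all* words, including fragments of configurations and words with many heads. In the usual encodings, closure already fails to be regular on such words.

We avoid this by letting the head change direction only at the ends of the tape, as in sweeping automata [19]. We also mark each cell according to the side of the head on which it lies. A head that does not have a whole tape to itself will then stop after at most two passes.

**Definition 5.1 (Sweeping machine).** A *sweeping machine* consists of:

- a finite tape alphabet $\Gamma$ with a blank $\square$;
- disjoint finite sets $P$ and $Q$ of *right-moving* and *left-moving* states, with a *stop state* $s \in Q$;
- a transition function $\delta$ that maps $P \times \Gamma$ to $P \times \Gamma$ and $Q \times \Gamma$ to $Q \times \Gamma$, such that $\delta(s,x) = (s,\square)$ for all $x \in \Gamma$;
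- a turning function $\tau$ that maps $P$ to $Q$ and $Q \setminus \{s\}$ to $P$.

Let $\bar\Gamma = \{\bar x : x \in \Gamma\}$ be a copy of $\Gamma$, and let $\Sigma$ be the disjoint union of $\Gamma$, $\bar\Gamma$, $P$, $Q$ and $\{\#\}$. For $p \in P$ and $q \in Q$, the machine has the rewrite rules

$$\begin{aligned}
p\,x &\to \bar y\,p' && \text{if } \delta(p,x) = (p',y) &\qquad p\,\# &\to \tau(p)\,\# \\
\bar x\,q &\to q'\,y && \text{if } \delta(q,x) = (q',y) &\qquad \#\,q &\to \#\,\tau(q) \quad \text{if } q \neq s
\end{aligned}$$

The *presentation of the machine* is obtained by reading these rules as equations.

A *configuration* of size $n$ is a word $\#\,\bar u\,h\,v\,\#$, where $h \in P \cup Q$ and $u, v \in \Gamma^*$ satisfy $|uv| = n$. The *final* configuration of size $n$ is $\mathsf{fin}_n = \#\,s\,\square^n\,\#$. No rule applies to it.

As in Post's construction [16], determinism ensures that applying rules backwards gives no shortcuts.

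**Lemma 5.2.** *Let $H$ be the presentation of a sweeping machine, and let $c$ be a configuration of size $n$. Then $c \sim_H \mathsf{fin}_n$ if and only if $c$ rewrites to $\mathsf{fin}_n$. In that case, $d_H(c, \mathsf{fin}_n)$ is the length of the unique rewriting sequence from $c$ to $\mathsf{fin}_n$.*

*Proof.* Applying a rule to a configuration, in either direction, yields a configuration of the same size. Furthermore, every configuration has at most one successor under $\to$.

Let $t(c)$ be the number of rewrites that take $c$ to $\mathsf{fin}_n$, or $\infty$ if this never happens. If $c \to c'$, then $t(c) = t(c') + 1$. A step in either direction therefore preserves finiteness of $t$, and changes a finite value by exactly one. Both claims follow, because $t(\mathsf{fin}_n) = 0$. ∎

We are interested in machines whose computations all have the same outcome.

**Definition 5.3.** A sweeping machine is *tidy* if, for every $n$, every configuration of size $n$ whose state is not $s$ rewrites to $\mathsf{fin}_n$.

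**Lemma 5.4.** *The presentation of a tidy machine is synchronous. Moreover, its rewrite rules are terminating and confluent.*

*Proof.* Let $w$ be any word over $\Sigma$. The *territory* of an occurrence of a state $h$ in $w$ is the maximal factor around it of the form $\bar u\,h\,v$, with $u, v \in \Gamma^*$.

*Territories are independent.* A letter of $\Gamma$ can only belong to the territory of the nearest state on its left, and a letter of $\bar\Gamma$ only to that of the nearest state on its right. Distinct territories are therefore disjoint. A rewrite only changes letters inside one territory, and leaves a factor of the same form and length.

Maximality of a territory means that its left neighbour is not in $\bar\Gamma$ and its right neighbour is not in $\Gamma$. Rewriting preserves this. Indeed, letters outside territories never change, while a territory never ends with a letter of $\bar\Gamma$ and never begins with a letter of $\Gamma$.

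Hence the positions of the territories and of the markers are invariant. Each territory evolves deterministically, in a way that depends only on its contents and on which of its two neighbours are markers.

*Each territory has a simple outcome.* There are two cases.

- If both neighbours are markers and the state is not $s$, then by tidiness the territory ends as $s\,\square^n$, where $n$ is its number of cells.
- Otherwise, the head turns at most once, because two consecutive turns need markers on both sides, and $s$ never turns. The territory then stops after at most two passes, with at most one turn between them.

It follows that rewriting is terminating and confluent. Writing $\mathrm{nf}(w)$ for the normal form of $w$, we have $u \sim_H v$ if and only if $\mathrm{nf}(u) = \mathrm{nf}(v)$.

*The map $\mathrm{nf}$ is synchronous.* In the first case above, the outcome depends only on the length of the territory, and is clearly a synchronous function of its contents. In the second case, a pass to the right is synchronous, because an automaton can simulate $\delta$ with a delay of one letter. A pass to the left is the mirror image of such a relation, and a turn changes a single letter. The outcome is a composition of these relations, and is therefore synchronous too.

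An automaton reading a pair $(w,w')$ can now guess the territories of $w$, and verify its guess by inspecting their neighbours. It runs the appropriate automaton on each territory, and checks that all other letters agree. This automaton accepts precisely when $w' = \mathrm{nf}(w)$.

Finally, $\sim_H$ is the composition of $\mathrm{nf}$ with its converse, and is hence synchronous. ∎

Lemma 5.4 places no restriction on how long a tidy machine runs, or on why it is tidy. We exploit these two freedoms in turn.

## 6 Instantiation to Turing machines

In this section we build two sweeping machines from a deterministic Turing machine $M$. Both run $M$ alongside a clock.

**First step: simulating from left to right.** We use the standard view of $M$ as a cellular automaton [20]. It has a finite alphabet $\Delta$ with a blank $\diamond$, a set of non-blank *halting letters*, and a local rule $\lambda : \Delta^3 \to \Delta$ with $\lambda(\diamond,\diamond,\diamond) = \diamond$.

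An input $x$ is encoded as a non-empty word $\iota(x) \in \Delta^+$. The row $c_0$ holds $\iota(x)$ in positions $1, \dots, |\iota(x)|$ and blanks elsewhere, and

$$c_{t+1}(i) = \lambda\bigl(c_t(i-1),\, c_t(i),\, c_t(i+1)\bigr)$$

The machine $M$ halts on $x$ if and only if some row contains a halting letter. We take $\iota(\varepsilon)$ to be a single letter.

For $w \in \Delta^n$, let $\Lambda(w) \in \Delta^n$ be given by

$$\Lambda(w)(i) = \lambda\bigl(w(i-2),\, w(i-1),\, w(i)\bigr)$$

where $w(-1) = w(0) = \diamond$. This is the same automaton, shifted so that information only travels to the right.

**Lemma 6.1.** *Let $m = |\iota(x)|$. The shifted row $i \mapsto c_t(i-t)$ is blank outside the positions $1, \dots, m + 2t$. For every $k$, its restriction to the positions $1, \dots, m+k$ is $\Lambda^t(\iota(x)\diamond^k)$.*

Both of our machines have the tape alphabet $\Gamma = \Delta \times \{0,1\}$, with blank $\square = (\diamond, 0)$. The first track holds the simulation, and the second holds the clock. We write $w_x$ for the tape word with first track $\iota(x)$ and only zeros on the second track. We also put

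$$e_x = \#\,p_0\,w_x\,\square^*\,\# \qquad\qquad f = \#\,s\,\square^*\,\#$$

where the state $p_0$ is defined below.

**Second step: separating provability from validity.** Our first machine, $\mathcal U_M$, has a binary clock.

Its right-moving states are the tuples $(y,z,c,h) \in \Delta \times \Delta \times \{0,1\} \times \{0,1\}$. They store the last two letters read on the first track, a carry, and a flag. We set $p_0 = (\diamond,\diamond,1,0)$. On reading $(a,b)$ in state $(y,z,c,h)$, the machine writes

$$\bigl(\lambda(y,z,a),\ (b + c) \bmod 2\bigr)$$

and enters the state $(z, a, bc, h')$. Here $h' = 1$ precisely when $h = 1$ or $a$ is a halting letter.

The left-moving states are $s$ and $r$, where $\delta(r,g) = (r,g)$ for all $g \in \Gamma$. The turns are

$$\tau(r) = p_0 \qquad\qquad \tau(y,z,c,h) = \begin{cases} s & \text{if } c = 1 \text{ or } h = 1 \\ r & \text{otherwise} \end{cases}$$

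A *round* starts in a configuration $\#\,p_0\,w\,\#$, and consists of a pass to the right and a pass back. It applies $\Lambda$ to the first track, and increments the second track as a binary number with its least significant bit first. If the round reads a halting letter or the clock overflows, the head returns in state $s$ and reaches the final configuration. Otherwise the next round starts.

**Lemma 6.2.** *The machine $\mathcal U_M$ is tidy.*

*Proof.* Take a configuration of size $n$ whose state is not $s$. It rewrites either to $\mathsf{fin}_n$ or to the start of a round. After that, the clock overflows within $2^n$ rounds, unless the machine stops earlier. ∎

In particular, $e_x \leq f$ is valid for every $x$. Its provability is a different matter.

**Lemma 6.3.** *Let $H$ be the presentation of $\mathcal U_M$. Then $e_x \leqq^H f$ if and only if $M$ halts on $x$.*

*Proof.* Let $m = |w_x|$.

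Suppose that $M$ does not halt on $x$. By Lemma 6.1, the run from $\#\,p_0\,w_x\,\square^k\,\#$ never reads a halting letter. It therefore performs $2^{m+k}$ rounds. The only word of $[\![f]\!]$ with the right length is $\mathsf{fin}_{m+k}$, and by Lemma 5.2 it lies at distance at least $2^{m+k}$. Hence $e_x \leq f$ is not provable, by Theorem 3.5.

Conversely, suppose that $c_T$ is the first row with a halting letter, and put $N = m + 2T + 2$. Let $v_0 = w_x \square^{N-m}$. For $t \leq T$, let $v_{t+1} \in \Gamma^N$ be the word written when the head passes over $v_t$, starting in state $p_0$.

For $t \leq T$, the last two letters on the first track of $v_t$ are blank, by Lemma 6.1. The second track holds the number $t$, and $t < 2^N - 1$, so the carry is absorbed within $v_t$. Consequently,

$$p_0\,v_t \to^* \bar v_{t+1}\,p \qquad \text{where } p = (\diamond,\diamond,0,h)$$

with $h = 0$ if $t < T$ and $h = 1$ if $t = T$. Let $q = \tau(p)$, so that $q = r$ if $t < T$ and $q = s$ if $t = T$.

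The presentation contains the equations $p\,\square = \bar\square\,p$ and $\bar\square\,q = q\,\square$. By the bisimulation law of KA (Lemma A.1), we obtain $p\,\square^* \equiv^H \bar\square^*\,p$ and $\bar\square^*\,q \equiv^H q\,\square^*$. We can thus derive

$$\begin{aligned}
\#\,p_0\,v_t\,\square^*\,\# &\equiv^H \#\,\bar v_{t+1}\,p\,\square^*\,\# \equiv^H \#\,\bar v_{t+1}\,\bar\square^*\,p\,\# \\
&\equiv^H \#\,\bar v_{t+1}\,\bar\square^*\,q\,\# \equiv^H \#\,\bar v_{t+1}\,q\,\square^*\,\#
\end{aligned}$$

If $t < T$, finitely many steps turn the last term into $\#\,p_0\,v_{t+1}\,\square^*\,\#$. If $t = T$, they turn it into $\#\,s\,\square^N \square^*\,\#$. Chaining these equivalences gives $\#\,p_0\,v_0\,\square^*\,\# \leqq^H f$.

Finally, $e_x$ is equivalent in KA to the sum of $\#\,p_0\,v_0\,\square^*\,\#$ and the finitely many words $\#\,p_0\,w_x\,\square^k\,\#$ with $k < N - m$. By Lemma 6.2, each of these words is congruent to a final configuration, and hence provably below $f$. ∎

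**Theorem 6.4 (Decidable validity, undecidable provability).** *There is a synchronous presentation for which validity is PSPACE-complete and provability is $\Sigma^0_1$-complete.*

*Proof.* Choose $M$ with a $\Sigma^0_1$-complete halting set, and let $H$ be the presentation of $\mathcal U_M$. It is synchronous by Lemmas 6.2 and 5.4, so validity is in PSPACE by Lemma 2.6.

A word over $\Gamma$ is congruent only to itself. Validity therefore includes the inclusion problem for regular expressions over two letters, which is PSPACE-hard [21].

Provability is recursively enumerable, and it is $\Sigma^0_1$-hard by Lemma 6.3. ∎

**Last step: ruling out other proof systems.** One might hope to restore completeness by adding a stronger induction rule. To exclude this, we use a second machine, $\mathcal V_M$, which is tidy only because $M$ never halts. It differs from $\mathcal U_M$ in two respects.

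First, its clock is unary: the bit written is $\max(b,c)$ instead of $(b+c) \bmod 2$. A round thus changes the first $0$ on the second track into a $1$, and ends with $c = 1$ precisely when there is no such $0$.

Second, reading a halting letter causes a restart. We add a left-moving state $r'$ and right-moving states $p_1$ and $p_2$. For all $g \in \Gamma$, we set

$$\delta(r',g) = (r',g) \qquad \delta(p_1,g) = (p_2,w_\varepsilon) \qquad \delta(p_2,g) = (p_2,\square)$$

The turns are $\tau(r) = p_0$, $\tau(r') = p_1$, $\tau(p_1) = \tau(p_2) = r$, and

$$\tau(y,z,c,h) = \begin{cases} s & \text{if } c = 1 \\ r' & \text{if } c = 0 \text{ and } h = 1 \\ r & \text{otherwise} \end{cases}$$

For $n \geq 1$, let $\mathsf{init}_n = \#\,p_0\,w_\varepsilon\,\square^{n-1}\,\#$. These are exactly the words of $[\![e_\varepsilon]\!]$. A configuration of size $n \geq 1$ in state $r'$ rewrites to $\mathsf{init}_n$ in at most three passes.

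**Lemma 6.5.** *Let $H$ be the presentation of $\mathcal V_M$. The following hold.*

1. *If $M$ does not halt on $\varepsilon$, then $\mathcal V_M$ is tidy and $e_\varepsilon \leq f$ is valid. Moreover, every rewriting sequence from a word of length $n$ has length $O(n^2)$.*
2. *If $M$ halts on $\varepsilon$, then $e_\varepsilon \leq f$ is not valid.*

*Proof.* For the first claim, take a configuration of size $n$ whose state is not $s$. After a bounded number of passes, it reaches $\mathsf{fin}_n$ or the start of a round. Every round that does not stop adds a $1$ to the clock. Within $n+1$ rounds, the machine therefore either stops or restarts. For $n = 0$, the first round stops.

After a restart, the machine reaches $\mathsf{init}_n$. From there it never reads a halting letter, by Lemma 6.1, and so it stops within another $n+1$ rounds. This proves tidiness, and hence validity.

The run just described has $O(n)$ passes, and thus $O(n^2)$ rewrites. In an arbitrary word, the territories evolve independently, and each either behaves like such a configuration or makes at most two passes. Summing over the territories gives the quadratic bound.

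For the second claim, let $c_T$ be the first row with a halting letter, and put $n = 2T+1$. Start from $\mathsf{init}_n$. In each of the first $T+1$ rounds, the clock initially holds at most $T < n$ ones, so the round ends with $c = 0$. By Lemma 6.1, round $T+1$ is the first to read a halting letter. The machine then restarts and returns to $\mathsf{init}_n$.

Hence $\mathsf{init}_n$ never rewrites to $\mathsf{fin}_n$. By Lemma 5.2, it is not in the closure of $[\![f]\!]$. ∎

A *proof system* is a recursively enumerable set of triples $(H,e,g)$, where $H$ is a presentation over some finite alphabet and $e, g$ are terms over that alphabet. It is *sound* if $e \leq g$ is valid for $H$ whenever it contains $(H,e,g)$. This covers KA, as well as every extension of KA by a recursively enumerable set of finitary rules that are sound for star-continuous Kleene algebras.

**Theorem 6.6 (No complete proof system).** *For every sound proof system, there are a synchronous presentation $H$ and a valid inequation $e \leq g$ such that the system does not contain $(H,e,g)$. Moreover, $H$ can be oriented as a confluent rewriting system in which all rewriting sequences have at most quadratic length.*

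*Proof.* Let $H_M$ be the presentation of $\mathcal V_M$. The triple $(H_M, e_\varepsilon, f)$ is computable from $M$. The set $S$ of machines $M$ for which the proof system contains this triple is therefore recursively enumerable.

By soundness and Lemma 6.5(2), no machine in $S$ halts on $\varepsilon$. The set of all machines that do not halt on $\varepsilon$ is not recursively enumerable, so one of them lies outside $S$. For this machine, $H_M$ and $e_\varepsilon \leq f$ have the required properties, by Lemmas 6.5(1) and 5.4. ∎

Applied to KA itself, Theorem 6.6 shows that the necessary condition of Corollary 3.6 is not sufficient.

## 7 Discussion

Our first contribution is that effective preservation of regular languages does not imply completeness of Kleene algebra with hypotheses. The provability requirement in the method of reductions [12, 8, 17] is therefore essential, even for length-preserving presentations of rational monoids. The converse implication was already known to fail. Over the alphabet $\{\mathtt a, \mathtt b\}$, the hypothesis $\mathtt{ab} = \mathtt{ba}$ yields commutative Kleene algebra, which is complete [4], although the closure of $(\mathtt{ab})^*$ is not regular. The two properties are thus independent.

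The proof of Theorem 3.5 shows that languages, taken up to polynomial rewriting distance, form a Kleene algebra. For the counter, this algebra is not star-continuous. Kleene algebras without star-continuity go back to Kozen [9]. The idea that induction stays polynomial when it neither duplicates nor enlarges its data is familiar from Hofmann's type system [7]. The role of duplication in cyclic proofs about the star was studied by Kuperberg, Pinault and Pous [13].

Our second contribution concerns the size of the gap. In the undecidability results for KA with monoid equations or commutativity conditions [11, 14, 1], the star-continuous theory is undecidable as well. Theorem 6.4 shows that the finitary theory can be undecidable while the star-continuous one is in PSPACE. Theorem 6.6 shows that the failure is not specific to Kozen's axioms. It applies, for instance, to the general fixpoint axiomatisation of [15], instantiated to words.

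Several questions remain. Is completeness decidable for a presentation that is given together with an automaton for its congruence? Can every single synchronous presentation be made complete by adding finitely many valid inequations? Theorem 6.6 does not exclude this, since those inequations may depend on the presentation. It would also be interesting to know how few equations are needed for a counterexample like the one in Section 4.

## A Omitted proofs

**Proof of Lemma 2.5.** Both $\hat f \leq f$ and $f \leq \hat f$ are valid, so completeness gives $\hat f \equiv^H f$. Conversely, suppose that $e \leq f$ is valid. Then $[\![e]\!] \subseteq [\![\hat f]\!]$, and hence $e \leqq \hat f$ by Theorem 2.1. If $\hat f \equiv^H f$, it follows that $e \leqq^H f$. ∎

**Proof of Lemma 2.6.** Fix an automaton for $\sim_H$. Take its product with a non-deterministic automaton for $[\![f]\!]$ reading the second component, and project onto the first component. The result is an automaton for $[\![f]\!]{\downarrow^H}$ of size polynomial in that of $f$. Hence $H$ is regular. Validity reduces to inclusion of non-deterministic automata, which is in PSPACE.

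For the second item, the strict lexicographic order on words of equal length is synchronous. The words that are congruent to a smaller word therefore form a regular language. Its complement $N$ is the set of least representatives. The graph of the map in question is ${\sim_H} \cap (\Sigma^* \times N)$, which is synchronous. ∎

**Proof of Lemma 3.3.** An inclusion has bound $0$. If $p$ and $p'$ are bounds for $L \lesssim K$ and $K \lesssim K'$, then $p + p'$ is a bound for $L \lesssim K'$, because steps preserve length.

1. A bound for $L \cup L' \lesssim K$ is a bound for both parts. Conversely, the sum of bounds for the two parts is a bound for the union.
2. Let $p$ and $p'$ be the given bounds. For $u \in L$ and $u' \in L'$, rewrite the two factors separately. This takes at most $p(|u|) + p'(|u'|) \leq (p+p')(|uu'|)$ steps.
3. Let $p$ be the given bound. A word of length $n$ in $L^*$ is a product of at most $n$ non-empty words of $L$. Rewriting each of them into $K$ takes at most $n \cdot p(n)$ steps in total. ∎

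**Proof of Lemma 6.1.** Put $c'_t(i) = c_t(i-t)$. Then

$$c'_{t+1}(i) = \lambda\bigl(c'_t(i-2),\, c'_t(i-1),\, c'_t(i)\bigr)$$

Since $\lambda(\diamond,\diamond,\diamond) = \diamond$, induction on $t$ shows that $c'_t$ is blank outside $1, \dots, m+2t$. In particular, $c'_t(-1) = c'_t(0) = \diamond$. On the positions $1, \dots, m+k$, the displayed recurrence is thus the one that defines $\Lambda$. The second claim follows by induction on $t$. ∎

The proof of Lemma 6.3 uses the following standard law [10].

**Lemma A.1 (Bisimulation).** *If $g\,e \equiv^H f\,g$, then $g\,e^* \equiv^H f^* g$.*

*Proof.* We have $g + f\,(g\,e^*) \equiv^H g + g\,e\,e^* \equiv g\,e^*$, so the first induction rule gives $f^* g \leqq^H g\,e^*$. Similarly, $g + (f^* g)\,e \equiv^H g + f^* f\,g \equiv f^* g$, so the second induction rule gives $g\,e^* \leqq^H f^* g$. ∎
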